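\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[Local structure of colored random graphs]{Large deviation principles for the local structure of colored random graphs with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For sparse random graphs with colors in a Polish space and an integrable connection kernel, we prove large deviation principles for the empirical distribution of neighborhoods of any depth, finite or infinite. The rate function is an explicit sum of relative entropies. Our hypotheses are necessary as well as sufficient. For independent colors, the energy of the kernel must be continuous on the level sets of relative entropy. For fixed colors and arbitrary edge probabilities, the probabilities must converge in cut norm. We deduce large deviation principles for the degrees of scale-free Chung--Lu graphs and for the size of the largest component. The latter answers a question of Bollob\'as, Janson and Riordan.
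\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sparse random graphs in which the colors of the vertices govern the edges. Each of $n$ vertices has a color in a Polish space $\X$. Two vertices of colors $x$ and $y$ are joined, independently of the other pairs, with probability about $\kappa(x,y)/n$. These are the inhomogeneous random graphs of \cite{BJR07}. When the kernel $\kappa$ is unbounded, they include standard models with power-law degrees.

The local structure of such a graph is described by its \emph{empirical neighborhood measure of depth $h$}, the law of what a uniformly chosen vertex sees within $h$ steps. Our aim is to find its large deviations at every depth, and to decide exactly when the resulting principle is valid.

Doku-Amponsah and M\"orters \cite{DM10} treated depth one and finitely many colors. Bordenave and Caputo \cite{BC15} reached infinite depth for uncolored Erd\H os--R\'enyi graphs. Their work was extended to finitely many marks by Delgosha and Anantharam \cite{DA19}, and to independent marks in Polish spaces by Baldasso, Oliveira, Pereira and Reis \cite{BOPR}. Ramanan and Yasodharan \cite{RY} expressed the rate function for such marks as a sum of relative entropies. The last two papers also allow edge marks, but their marks have no influence on the edges. For inhomogeneous graphs, Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} obtained the large deviations of the color counts of the components. They assume a compact color space and a continuous kernel, and do not record the edges inside the components.

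We say that random elements $Y_n$ of a Polish space satisfy a \emph{large deviation principle} with the lower semicontinuous rate function $I$ if
\[
\limsup_{n\to\infty}\tfrac1n\log\PP\{Y_n\in F\}\le-\inf_F I,\qquad
\liminf_{n\to\infty}\tfrac1n\log\PP\{Y_n\in O\}\ge-\inf_O I
\]
for closed $F$ and open $O$. The rate function is \emph{good} if its level sets are compact.

Our main result, Theorem \ref{main}, gives the principle at all depths for independent colors, under a necessary and sufficient condition on the kernel. It holds in a topology in which the edge counts are continuous, an extension left open in \cite[Remark 2]{DM10}. It also corrects the rate function of \cite{DM10} on part of its domain. The key step is Theorem \ref{fixed}, where the colors are fixed and the edge probabilities are arbitrary. There every integrable kernel is allowed, and at depth at least two the principle is equivalent to convergence of the probabilities in cut norm.

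We give two applications. The first is an explicit rate function for the degrees of Chung--Lu graphs whose weights have only a finite mean. The second concerns O'Connell's principle \cite{OC98} for the largest component of the Erd\H os--R\'enyi graph. Bollob\'as, Janson and Riordan \cite[after Theorem 1.4]{BJR10} asked whether it extends to edge probabilities that converge in the cut metric, and noted that this was unclear even for a constant limit. We show that it does, for every irreducible limit.

\section{Statement of the results}

Let $V=\{1,\dots,n\}$. For finite measures we write $\|\alpha\|$ for the total variation norm, $\langle\alpha,g\rangle=\int g\,d\alpha$, and
\[
H(\alpha\|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha-\|\alpha\|+\|\beta\|,
\]
with value $\infty$ unless $\alpha\ll\beta$. This relative entropy is nonnegative, convex and jointly lower semicontinuous in the weak topology. It decreases when the same Markov kernel is applied to both arguments (data processing). By a \emph{kernel} we otherwise mean a symmetric measurable function $\X^2\to[0,\infty)$, and $\|\cdot\|_1$ is the norm of $L^1(\mu\otimes\mu)$, where $\mu$ is the color law.

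Let $\mathcal G$ be the Polish space of connected, locally finite, rooted colored graphs up to isomorphism. The distance between two of them is the infimum of $(1+r)^{-1}+\delta$ over all $r,\delta$ such that some isomorphism of their balls of radius $r$ moves no color by more than $\delta$. Let $\T_h\subset\mathcal G$ consist of the trees of height at most $h$, so that $\T_0=\X$. Write $\deg$ for the degree of the root. Let $\M_h$ and $\M_\infty$ be the spaces of laws with finite mean degree on $\T_h$ and $\mathcal G$. We give them the topology of \emph{weak convergence together with convergence of the mean degree}. It is induced by the complete metric
\[
d(\rho,\sigma)=d_{\rm BL}(\rho,\sigma)+\sum_k k\,\bigl|\rho\{\deg=k\}-\sigma\{\deg=k\}\bigr|,
\]
where $d_{\rm BL}$ is the bounded Lipschitz distance.

For a colored graph $G=(V,E)$, let $T_h(v)\in\T_h$ be the tree of nonbacktracking walks of length at most $h$ from $v$. It equals the ball of radius $h$ around $v$ whenever that ball is a tree. Let $T_\infty(v)\in\mathcal G$ be the component of $v$, rooted at $v$. The \emph{empirical neighborhood measures} are
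\[
M_h=M_h(G)=\frac1n\sum_{v\in V}\delta_{T_h(v)},\qquad 0\le h\le\infty .
\]

We now define the rate function. Let $t\in\T_j$, $j\ge1$, have the \emph{branches} $b_1,\dots,b_k\in\T_{j-1}$, which are the subtrees rooted at the children of the root. Write $t^-\in\T_{j-1}$ for $t$ without generation $j$. Let $a_i\in\T_{j-1}$ be what remains of $t$ after deleting generation $j$ and the $i$th branch. The \emph{label} $(a_i,b_i)$ of the $i$th child describes the two sides of its edge. The \emph{edge measure} of $\rho\in\M_j$ is
\[
\varpi[\rho]=\int\sum_i\delta_{(a_i,b_i)}\,\rho(dt).
\]
In particular, $L^2=\varpi[M_1]$ is the empirical pair measure of \cite{DM10}. A pair $(\varpi,\nu)$ is \emph{consistent} if $\nu\in\M_1$ and $\varpi=\varpi[\nu]$.

Call $\rho\in\M_h$ \emph{admissible} if $\varpi[\rho]$ is symmetric. Its truncations $\rho_j\in\M_j$ are then admissible too. Call $\rho\in\M_\infty$ admissible if it is carried by trees and all $\rho_j$ are admissible. These are the unimodular laws on trees with finite mean degree \cite{AL07}. To an admissible $\rho$ we attach two extensions $\hat\rho_j$ and $\rho_j^*$ of $\rho_{j-1}$.

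\begin{itemize}
\item For $j=1$, the root has color $x\sim\rho_0$ and the colors of its children form a Poisson process. The intensity is $\varpi[\rho_1](dx,dy)/\rho_0(dx)$ for $\hat\rho_1$, and $\kappa(x,y)\rho_0(dy)$ for $\rho_1^*$.
\item For $j\ge2$, disintegrate $\varpi[\rho_j]$. Let $r_{a,b^-}$ be the conditional law of $b$ given $(a,b^-)$, and $q_c$ its conditional law given $c=(a^-,b^-)$. A sample from $\rho_{j-1}$ determines $(a_i,b_i^-)$ and $c_i=(a_i^-,b_i^-)$ for every child. Extend its branches independently, by $r_{a_i,b_i^-}$ for $\hat\rho_j$ and by $q_{c_i}$ for $\rho_j^*$.
\end{itemize}

For $j\ge2$, the image $\Lambda$ of $\varpi[\rho_j]$ under $(a,b)\mapsto(a,b^-)$ depends only on $\rho_{j-1}$. Write $\bar c$ for the pair $c$ reversed. By symmetry, $q_c$ is the conditional law of $a$ under $\Lambda$ given $(a^-,b^-)=\bar c$. Hence $\rho_j^*$ is a function of $\rho_{j-1}$. For $1\le h\le\infty$ put
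\begin{equation}\label{rate}
I_h(\rho)=\frac12\sum_{j=1}^h\Bigl[H(\rho_j\|\hat\rho_j)+H(\rho_j\|\rho_j^*)\Bigr]
\end{equation}
if $\rho$ is admissible and $\kappa$ is $\rho_0\otimes\rho_0$-integrable, and $I_h(\rho)=\infty$ otherwise. For constant kernels, an expression of this form is due to \cite{RY}.

If the children are put in uniformly random order, then $r_{a_i,b_i^-}$ is the conditional law of $b_i$ given $t^-$. Entropy relative to a product measure is the entropy relative to the product of the marginals, plus the relative entropies of the marginals. The same holds for Poisson processes, with intensities in place of marginals. Therefore
\begin{equation}\label{split}
H(\rho_j\|\rho_j^*)=H(\rho_j\|\hat\rho_j)+H(\varpi[\rho_j]\,\|\,\varpi[\rho_j^*]).
\end{equation}

\begin{theorem}\label{main}
Let the colors be independent with law $\mu$, and let $\kappa$ be a kernel with $\|\kappa\|_1<\infty$. Given the colors, join vertices of colors $x,y$ independently with probability $p_n(x,y)$, where $np_n\to\kappa$ almost everywhere and $np_n\le c_0(1+\kappa)$ for a constant $c_0$. The following are equivalent.
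\begin{enumerate}
\item[(a)] The energy $\omega\mapsto\langle\omega\otimes\omega,\kappa\rangle$ is finite and weakly continuous on each set of probability measures $\{\omega: H(\omega\|\mu)\le L\}$, $L<\infty$.
\item[(b)] For every $1\le h\le\infty$, the measure $M_h$ satisfies a large deviation principle in $\M_h$ with good rate function
\[
J_h(\rho)=H(\rho_0\|\mu)+I_h(\rho).
\]
\item[(c)] The pair $(L^2,M_1)$ satisfies a large deviation principle in the weak topology with some good rate function that is infinite on all inconsistent pairs.
\end{enumerate}
\end{theorem}

\begin{remark}\label{zero}
By \eqref{split}, generation $j$ contributes two costs. The term $H(\rho_j\|\hat\rho_j)$ pays for dependence between the branches at a vertex. The term $\frac12H(\varpi[\rho_j]\|\varpi[\rho_j^*])$ pays for atypical edge statistics. Given $\rho_0$, the equations $\rho_j=\rho_j^*$ determine $\rho$. So the only zero of $I_h$ with root law $\rho_0$ is the law of the multitype Poisson Galton--Watson tree with offspring intensity $\kappa(x,y)\rho_0(dy)$.
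\end{remark}

\begin{remark}
By contraction, the rate in (c) at a consistent pair is
\[
H(\nu\|\hat\nu)+H(\nu_0\|\mu)+\tfrac12H(\varpi\|\kappa\,\nu_0\otimes\nu_0).
\]
For finite $\X$ condition (a) always holds, and this is the formula of \cite[Theorem 2.1]{DM10}. That theorem asserts the formula whenever $\varpi[\nu]\le\varpi$, which is not correct. Take one color, $\kappa=c$, $\varpi=ce^{-2}$, and let $\nu$ be the law of an isolated vertex. The formula of \cite{DM10} gives $\frac c2(1-e^{-2})$. But the probability that at most $\eps n$ vertices have an edge is at most $\binom n{\lfloor\eps n\rfloor}e^{-c(1-\eps)^2n/2+o(n)}$, so the rate is at least $c/2$. The lower bound in \cite[Section 4.5]{DM10} uses continuity of relative entropy, which fails in the weak topology. Our rate agrees with the one found for the degree distribution in \cite{BC15}.
\end{remark}

\begin{remark}
Condition (a) holds if $e^{\theta\kappa}$ is integrable for all $\theta$, which is the usual hypothesis for $U$-statistics \cite{ES02}; see \eqref{entineq}. It is strictly weaker than this. For $\kappa(x,y)=w(x)w(y)$ it is equivalent to $\langle\mu,e^{\theta w}\rangle<\infty$ for all $\theta$, in line with \cite{Sch98}. Indeed, $\theta\langle\omega,(w-K)_+\rangle\le H(\omega\|\mu)+\log\langle\mu,e^{\theta(w-K)_+}\rangle$ gives sufficiency. If some exponential moment is infinite, the laws $(1-1/t)\mu+t^{-1}\mu(\cdot\,|\,w>t)$ have bounded entropy along a sequence $t\to\infty$, and the energy is discontinuous along it.
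\end{remark}

We do not describe the large deviations when (a) fails. In that case there may be no principle at all, with any rate function.

\begin{example}
Let $\X=\{0,t_1,t_2,\dots\}$, where $t_1$ is a large integer and $t_{k+1}=t_k^3$, and let $\mu(t_k)=e^{-t_k/10}$. Put $\kappa(0,t)=\kappa(t,0)=t$, $\kappa=0$ elsewhere, and $p_n=1\wedge(\kappa/n)$. Then $e^{\kappa/20}$ is integrable. For $n=t_k$ the graph is a star with probability at least $e^{-n/10}\mu(0)^n\ge e^{-n/5}$.

Now let $n=t_k^2$ be large. Outside an event of probability $2e^{-n}$, no color exceeds $t_k$ and at least $0.99n$ vertices have color $0$. Given such colors, the degrees of these vertices are independent, and each equals one with probability at most $e^{-1}/(1-1/t_k)$. By Chernoff's bound, the probability that more than $0.99n$ vertices have degree one is at most $e^{-n/2}$. Hence even the proportion of vertices of degree one satisfies no large deviation principle.
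\end{example}

We turn to fixed colors. For each $n$, let $x_1,\dots,x_n\in\X$ be colors and $p=(p_{uv})$ a symmetric matrix with entries in $[0,1]$ and zero diagonal. Let $G$ contain each edge $uv$ independently with probability $p_{uv}$. Assume that $M_0\to\mu$ weakly. For a matrix $a$ put
\[
a(S,T)=\sum_{u\in S,\,v\in T}a_{uv},\qquad \|a\|_\square=\frac1n\max_{S,T\subset V}|a(S,T)| .
\]
A \emph{test kernel} is a bounded, $\mu\otimes\mu$-almost everywhere continuous kernel $C$, and $C^{[n]}$ is the matrix $(C(x_u,x_v)/n)$. We say that $p$ \emph{converges to $\kappa$ in cut norm} if $\|\kappa\|_1<\infty$ and
\begin{equation}\label{cut}
\limsup_{n\to\infty}\|p-C^{[n]}\|_\square\le\|\kappa-C\|_1\qquad\text{for all test kernels }C.
\end{equation}
By the triangle inequality, it suffices to find test kernels for which both sides are arbitrarily small. For $\X=[0,1]$ and $x_v=v/n$, this is the usual convergence of $np$ in cut norm. Every sequence converging in the cut metric of \cite{BJR10} satisfies \eqref{cut} for suitable colors; see Remark \ref{metric}.

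\begin{theorem}\label{fixed}
Suppose $M_0\to\mu$ and $\|\kappa\|_1<\infty$. Let $I_h^\kappa(\rho)=I_h(\rho)$ if $\rho_0=\mu$, and $I_h^\kappa(\rho)=\infty$ otherwise.
\begin{enumerate}
\item[(a)] If $p$ converges to $\kappa$ in cut norm, then for every $1\le h\le\infty$ the measure $M_h$ satisfies a large deviation principle in $\M_h$ with good rate function $I_h^\kappa$.
\item[(b)] If this principle holds for some $2\le h\le\infty$, then $p$ converges to $\kappa$ in cut norm.
\end{enumerate}
\end{theorem}

\begin{remark}\label{quenched}
In the model of Theorem \ref{main}, almost every sequence of colors satisfies \eqref{cut}, whether or not (a) holds. To see this, apply the strong law for $U$-statistics to $\sup_{n\ge m}|np_n-C|$ and let $m\to\infty$.

The matrix $p$ need not be a function of the colors. For example, keep each edge of a $d_n$-regular graph with probability $c/d_n$. The result has the same local large deviations as the Erd\H os--R\'enyi graph if and only if the host graph has $d_n|S||T|/n+o(nd_n)$ edges from $S$ to $T$, uniformly in $S$ and $T$. The degree $d_n$ may tend to infinity arbitrarily slowly.
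\end{remark}

\begin{cor}\label{CL}
Let $x_1,\dots,x_n\ge0$ be weights with $M_0\to\mu$ and $\frac1n\sum_vx_v\to\bar w=\int x\,\mu(dx)<\infty$, and let $p_{uv}=1\wedge(x_ux_v/n)$. The empirical law of the pairs (weight, degree) satisfies a large deviation principle with good rate function
\[
\nu\mapsto H\bigl(\nu\,\big\|\,\mu(dx)\,\mathrm{Poi}(x\sqrt{m}\,)\bigr)+\tfrac12\bigl(\sqrt m-\bar w\bigr)^2
\]
if $\nu$ has first marginal $\mu$ and mean degree $m<\infty$. Otherwise the rate is infinite.
\end{cor}

A kernel is \emph{irreducible} if it does not vanish almost everywhere on $A\times A^{\rm c}$ for any $A$ with $0<\mu(A)<1$.

\begin{cor}\label{giant}
Suppose $p$ converges in cut norm to an irreducible kernel $\kappa$. Then the proportion of vertices in the largest component satisfies a large deviation principle in $[0,1]$, with a rate function that depends only on $\mu$ and $\kappa$. For constant $\kappa$ it is therefore the Erd\H os--R\'enyi rate function of \cite{OC98}.
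\end{cor}

For general $\kappa$ we obtain this rate as a limit of variational problems for \eqref{rate}, not in closed form.

Section \ref{sec:types} proves Theorem \ref{fixed}(a). The count there uses the labeled half-edges of \cite{BC15}, but no earlier large deviation principle for graphs is needed. Section \ref{sec:parity} proves Theorem \ref{fixed}(b). Section \ref{sec:mixing} derives Theorem \ref{main} from Theorem \ref{fixed} and a tail bound for $U$-statistics. The corollaries are proved in Section \ref{sec:cor}.

\section{Proof of Theorem \ref{fixed}(a) by the method of types}\label{sec:types}

We assume \eqref{cut}, and $h$ is finite unless we say otherwise. All arguments apply equally along a subsequence of $n$. We also use loopless multigraphs, in which a nonbacktracking walk may not use the same edge twice in a row. The two ends of an edge have reversed labels, so $M_h$ is always admissible. Put
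\[
\|\rho-\sigma\|_*=\int(1+\deg)\,d|\rho-\sigma| .
\]
This norm dominates $d$. It is jointly lower semicontinuous in $(\rho,\sigma)$, being a supremum over bounded continuous test functions.

Fix a countable base of balls in $\X$ with $\mu$-null boundaries, and let $\mathcal P_m$ be the partition generated by the first $m$ balls. The cell containing any given point shrinks to that point. A \emph{step kernel} is a strictly positive kernel that is constant on the products of cells of some $\mathcal P_m$. Step kernels are test kernels, and they approximate $\kappa$ in $\|\cdot\|_1$.

\subsection{Bounds on the effect of changing few edges}

Let $\vol(S)$ be the sum of the degrees in $S$, and $|G\triangle G'|$ the number of edge insertions and deletions that turn $G$ into $G'$. Let $G_D$ be $G$ without the edges at vertices of degree larger than $D$. Call a sequence of random colored graphs \emph{tame} if for all $L,\delta>0$ there is $\eta>0$ with the following property. For large $n$, with probability at least $1-e^{-Ln}$, every $S$ with $|S|\le\eta n$ has $\vol(S)\le\delta n$.

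\begin{lemma}\label{stable}
Let $G$ be any tame sequence, and let $L,\eps>0$. There are $\eta,R>0$ such that, for all large $D$ and $n$, the following holds with probability at least $1-e^{-Ln}$. Every $G'$ with $|G\triangle G'|\le\eta n$ has at most $Rn$ edges, and
\[
\|M_h(G)-M_h(G')\|_*\le\eps,\qquad \|M_h(G)-M_h(G'_D)\|_*\le\eps .
\]
If $M_0$ is exponentially tight, then so is $M_h$, also for $h=\infty$.
\end{lemma}

\begin{proof}
Let $W_j$ be the set of vertices within distance $j$ in $G$ of an endpoint of a changed edge. Then $|W_0|\le2\eta n$ and $|W_{j+1}|\le|W_j|+\vol(W_j)$. Vertices outside $W_h$ keep their tree, so
\[
n\|M_h(G)-M_h(G')\|_*\le2|W_h|+2\vol(W_h)+2\eta n .
\]
Using tameness $h+1$ times makes this at most $\eps n$. Dividing $V$ into boundedly many small sets gives the bound $Rn$. The set $S$ of vertices of degree larger than $D$ in $G'$ has at most $2Rn/D$ elements. For large $D$ we get $|G\triangle G'_D|\le\vol_G(S)+3\eta n\le4\eta n$. This gives the second estimate after decreasing $\eta$.

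The measures $M_h$ of graphs with degrees at most $D$ and with $M_0$ in a given compact set form a relatively compact set. This is because a vertex occurs at most $(D+1)^j$ times in the trees of depth $j$. Taking $G'=G$, we see that $M_h$ is within $\eps$ of a compact set outside an event of probability $2e^{-Ln}$. For $h=\infty$ the same follows by comparing balls of a large fixed radius. In a complete separable metric space this property, for all $L$ and $\eps$, is equivalent to exponential tightness \cite[Lemma 3.3]{FK06}.
\end{proof}

\begin{lemma}\label{small}
\textup{(a)} The sequence $G$ is tame.

\textup{(b)} For every $\eta>0$, only $o(n)$ vertices $u$ have $\max_vp_{uv}>\eta$. Moreover $\sum_{u,v}p_{uv}^2=o(n)$.

\textup{(c)} The measure $M_\infty$ is exponentially equivalent to the empirical measure of the trees of all nonbacktracking walks.
\end{lemma}

\begin{proof}
(a) For every test kernel $C$,
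\begin{equation}\label{ui}
p(S,V)\le n\|p-C^{[n]}\|_\square+|S|\sup C .
\end{equation}
So $p(S,V)/n$ is uniformly small when $|S|/n$ is small and $n$ is large. The probability that at least $m$ edges meet $S$ is at most $(e\,p(S,V)/m)^m$. Take $m=\delta n/2$ and sum over at most $2^n$ sets.

(b) Khintchine's inequality gives $\sum_u(\sum_va_{uv}^2)^{1/2}\le4\sqrt2\,n\|a\|_\square$ for any matrix $a$. Taking $a=p-C^{[n]}$ shows that $\sum_u\max_vp_{uv}=o(n)$. If $S$ is the set of vertices in the first claim, then $|S|=o(n)$ and $\sum p_{uv}^2\le\eta\,p(V,V)+p(S,V)$. Now use \eqref{ui}. A similar statement appears in \cite{BJR10}.

(c) Let $S$ consist of the vertices $u$ with $p(u,V)>K$ or $\max_vp_{uv}>\eta$. Then $|S|\le n\|\kappa\|_1/K+o(n)$. The expected number $\lambda$ of cycles of length at most $2j+1$ that avoid $S$ is at most $2jK^{2j}\eta n$. The probability that there are $m$ disjoint such cycles is at most $\lambda^m/m!$. Given $j,L,\delta$, choose $K$ large and then $\eta$ small. With probability at least $1-e^{-Ln}$, some set of at most $\delta n$ vertices then meets all cycles of length at most $2j+1$. By tameness, the proportion of vertices within distance $j$ of this set is small when $\delta$ is. The ball of radius $j$ around any other vertex is a tree.
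\end{proof}

\begin{lemma}\label{couple}
Let $L,\eta>0$, and let $C$ be a step kernel with $\|\kappa-C\|_1$ small enough. There are nonnegative symmetric matrices $p'$ with zero diagonal and $\|p'-C^{[n]}\|_\square\to0$ such that the multigraph $G'$ with independent $\mathrm{Poi}(p'_{uv})$ multiplicities can be coupled with $G$ to satisfy $\PP\{|G\triangle G'|>\eta n\}\le e^{-Ln}$ for large $n$.
\end{lemma}

\begin{proof}
We adapt a device from the theory of graph limits \cite[Chapter 8]{Lov12}. Take step kernels $C_k\to\kappa$, and put $g=1\wedge(C/C_k)$ and $f=(C-C_k)_+$, so that $gC_k+f=C$. For $u\ne v$ let
\[
p^k_{uv}=g(x_u,x_v)p_{uv}+f(x_u,x_v)/n .
\]
Multiplication by the step function $g$ is bounded in cut norm. Hence $p^k$ converges in cut norm to $g\kappa+f$, which is within $\|\kappa-C_k\|_1$ of $C$. Also
\[
\limsup_n\frac1n\sum_{u,v}|p_{uv}-p^k_{uv}|\le\|(1-g)\kappa+f\|_1\le\|C-C_k\|_1+\|\kappa-C_k\|_1 .
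\]
Let $p'=p^k$ with $k\to\infty$ slowly. Then $\|p'-C^{[n]}\|_\square\to0$ and $\sum|p_{uv}-p'_{uv}|\le n\|\kappa-C\|_1+o(n)$.

A Bernoulli variable $B$ and a Poisson variable $N$ with the same mean $s$ can be coupled so that $B\ge1\wedge N$. Then $\EE e^{\theta|B-N|}\le1+c_\theta s^2$. By Lemma \ref{small}(b), the probability that $G$ differs from its Poisson version in more than $\eta n/2$ edges is superexponentially small. That version can be coupled to differ from $G'$ in a Poisson number of edges with mean $\frac12\sum|p_{uv}-p'_{uv}|$. The Poisson tail bound finishes the proof.
\end{proof}

\subsection{Counting with a step kernel}

Fix $C$, $p'$ and $G'$ as in Lemma \ref{couple}, an integer $D$, and $m$ so large that $C$ is constant on the products of cells of $\mathcal P_m$. Let $\mathcal D$ be the event that $G'$ has degrees at most $D$. Write $[\rho]$ for the image of $\rho$ when colors are replaced by their cells. Write $\rho^{(m)}$ for the law obtained by resampling all colors independently from $\mu$ conditioned on their cells. Both operations preserve admissibility. A \emph{step law} is a law with $\rho=\rho^{(m)}$ for some $m$, and hence for all large $m$.

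If $\rho$ is admissible and $\rho_0=\mu$, then almost surely no vertex has its color in a given $\mu$-null set. This follows by induction on the depth from the symmetry of the edge measures. So $\rho^{(m)}$ is well defined, and $[\,\cdot\,]$ is continuous at $\rho$. In the same way, a bound on the degree of the root extends to all vertices.

Let $\Sigma$ be the finite set of trees of height at most $h$ with degrees at most $D$, colored by cells. For $t\in\Sigma$, let $t!$ be the product of the factorials of the multiplicities of its branches. For a law $\tau$ on $\Sigma$ with edge measure $\varpi$, define the continuous function
\begin{align*}
\Psi_h(\tau)={}&\tfrac12\|C\|_1+\sum_t\tau(t)\log\bigl(\tau(t)\,t!\bigr)-\sum_x\tau_0(x)\log\tau_0(x)\\
&-\tfrac12\sum_{a,b}\varpi(a,b)\log\frac{C(a,b)\varpi(a,b)}e ,
\end{align*}
where $C(a,b)$ is evaluated at the colors of the roots.

\begin{lemma}\label{count}
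\textup{(a)} Uniformly in $\tau$, we have $\PP\{[M_h(G')]=\tau,\ \mathcal D\}\le e^{-n\Psi_h(\tau)+o(n)}$.

\textup{(b)} If $\tau$ is admissible, $\tau_0=[\mu]$ and $\eps>0$, then $\PP\{\|[M_h(G')]-\tau\|<\eps,\ \mathcal D\}\ge e^{-n\Psi_h(\tau)-o(n)}$.

\textup{(c)} If $\rho$ is admissible with $\rho_0=\mu$ and degrees at most $D$, then $\Psi_h([\rho])=I_h^C(\rho^{(m)})$.
\end{lemma}

\begin{proof}
An \emph{assignment} gives each vertex $v$ a tree $t_v\in\Sigma$ whose root has the cell of $x_v$. The children of the root of $t_v$, with their labels, are the \emph{slots} at $v$. A \emph{pairing} is a set of disjoint pairs of slots with reversed labels. Its weight is the product over its pairs of $p'_{uv}$, where $u,v$ are the vertices of the two slots. A pairing of positive weight defines a multigraph.

Suppose every slot is paired. By induction on $j<h$, the two trees of nonbacktracking walks of length $j$ that leave the ends of an edge are the truncations of the label of its slot. Hence $T_h(v)=t_v$, and every slot has the true label of its half-edge. For an incomplete pairing, the same holds at all vertices at distance more than $h$ from those with an unpaired slot.

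Consider a multigraph with multiplicities $m_{uv}$ and $T_h(v)=t_v$ for all $v$. There are $\prod_vt_v!$ label-preserving bijections from its half-edges to the slots. Two of them give the same pairing exactly when they differ by a permutation of parallel edges. So the multigraph arises from $\prod_vt_v!/\prod_{u<v}m_{uv}!$ pairings, and
\begin{equation}\label{exact}
\PP\{T_h(v)=t_v\text{ for all }v\}=\frac{e^{-p'(V,V)/2}}{\prod_vt_v!}\times(\text{total weight of the complete pairings}).
\end{equation}
Here $p'(V,V)=n\|C\|_1+o(n)$.

We estimate the weight for each unordered pair $\{a,b\}$ separately. Put $c=C(a,b)$ and
\[
\xi=Dn\bigl(\|p'-C^{[n]}\|_\square/\min C\bigr)^{1/2}=o(n).
\]
Let $A$ and $A'$ be sets of $j$ slots with labels $(a,b)$ and $(b,a)$, where $A=A'$ if $a=b$. Each is a union of $D$ sets with at most one slot per vertex. So the total weight between them differs from $cj^2/n$ by at most $c\xi^2/n$. Averaged over the slots in $A$, the weight to $A'$ therefore lies between the two numbers
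\begin{equation}\label{avg}
\frac{cj}n\Bigl(1\pm\frac{\xi^2}{j^2}\Bigr).
\end{equation}
Suppose there are $N$ slots of each of the two labels. As pairs are formed one at a time, $j$ decreases from $N$ in steps of one, or of two if $a=b$. By Stirling's formula,
\begin{equation}\label{stirling}
\prod_j\frac{cj}n=\exp\Bigl(\frac N{1+1\{a=b\}}\log\frac{cN}{en}+O(\log n)\Bigr).
\end{equation}

For (a), always pair next a slot of least total weight to its remaining possible partners. By \eqref{avg}, the weight of the complete pairings is at most \eqref{stirling} times $\prod_{j\ge1}(1+\xi^2/j^2)\le e^{\pi\xi}$. The number of assignments of a realizable type $\tau$ is
\[
\exp\Bigl(n\sum\tau_0\log\tau_0-n\sum\tau\log\tau+O(\log n)\Bigr).
\]
Together with \eqref{exact}, this gives (a).

For (b), take all assignments of a realizable type $\tau^n\to\tau$. Discard $o(n)$ slots so that reversed labels are equally frequent. Now always pair next a slot of greatest total weight, and stop when $j\le\sqrt{n\xi}$. Up to that point $\xi^2/j^2\le\xi/n\to0$, and the omitted factors $cj/n$ are at most one. The resulting pairings thus have total weight at least $e^{-o(n)}$ times the product of the expressions \eqref{stirling}.

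Each of these pairings leaves $o(n)$ slots unpaired. Its multigraph lies in $\mathcal D$ and has $T_h(v)=t_v$ for all but $o(n)$ vertices. So a given multigraph arises from at most $e^{o(n)}$ assignments. For each assignment it arises from at most $(D!)^{o(n)}\prod_vt_v!/\prod m_{uv}!$ pairings, because labels must be preserved at all but $o(n)$ vertices. Summing the probabilities of these multigraphs gives (b).

For (c), let $\tau=[\rho]$. The laws that enter $I_h^C(\rho^{(m)})$ come from the corresponding laws for $\tau$ by sampling colors within cells. So we may compute with $\tau$. By \eqref{split}, generation $j$ contributes
\begin{equation}\label{diff}
H(\tau_j\|\tau_j^*)-\tfrac12H(\varpi[\tau_j]\|\varpi[\tau_j^*]).
\end{equation}
For $j=1$, inserting the Poisson probabilities and using symmetry gives $\Psi_1(\tau_1)$. For $j\ge2$, with $c=(a^-,b^-)$,
\[
\tau_j^*(t)\,t!=\tau_{j-1}(t^-)\,(t^-)!\prod_iq_{c_i}(b_i),\qquad
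\varpi[\tau_j^*](a,b)=\varpi[\tau_{j-1}](c)\,q_{\bar c}(a)\,q_c(b).
\]
By symmetry the terms with $q$ cancel in \eqref{diff}, which therefore equals $\Psi_j(\tau_j)-\Psi_{j-1}(\tau_{j-1})$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}\label{lsc}
Let $\rho^k$ and $\rho$ be admissible with root law $\mu$. Suppose $\|\rho^k-\rho\|_*\to0$ and $\|\kappa_k-\kappa\|_1\to0$, and form $\rho_1^{k*}$ with $\kappa_k$. Then $\liminf I_h^{\kappa_k}(\rho^k)\ge I_h^\kappa(\rho)$. If also
\[
\limsup_k H(\rho_j^k\|\rho_j^{k*})\le H(\rho_j\|\rho_j^*)<\infty\qquad\text{for all }j\le h,
\]
then $I_h^{\kappa_k}(\rho^k)\to I_h^\kappa(\rho)$.
\end{lemma}

\begin{proof}
We have $\|\varpi[\rho]-\varpi[\sigma]\|\le\|\rho-\sigma\|_*$. If finite measures $\alpha,\alpha'$ are disintegrated over the same map, the $\alpha$-integral of the distance between the conditional laws is at most $2\|\alpha-\alpha'\|$. The distance between product laws is at most the sum of the distances between the factors. The distance between Poisson laws is at most twice that between the intensities.

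It follows that $\hat\rho_j^k\to\hat\rho_j$ and $\rho_j^{k*}\to\rho_j^*$ in total variation. For the second limit, only the convergence of $\rho^k_{j-1}$ and of the kernels is used. The mean degrees converge, so the convergence holds in $\|\cdot\|_*$, and the edge measures converge too. Now apply lower semicontinuity of $H$, to \eqref{rate} for the first claim and to the subtracted term in \eqref{diff} for the second.
\end{proof}

Call a law on $\T_j$ \emph{absolutely continuous} if, given the randomly ordered uncolored tree, the colors have a density with respect to a power of $\mu$. For such a law, $\|\rho^{(m)}-\rho\|_*\to0$ by martingale convergence. If $\rho_{j-1}$ is absolutely continuous, then so is $\rho_j^*$, by the description of $q_c$ in terms of $\Lambda$.

\begin{lemma}\label{discrete}
If $C$ is a step kernel and $\rho$ is admissible with $\rho_0=\mu$, then $\liminf_m I_h^C(\rho^{(m)})\ge I_h^C(\rho)$.
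\end{lemma}

\begin{proof}
Suppose the left side is finite. We show by induction that every $\rho_j$ is absolutely continuous. If $\rho_{j-1}$ is, then $\rho_j^{(m)*}\to\rho_j^*$ by the previous proof. Also $\rho_j^{(m)}\to\rho_j$ weakly. Lower semicontinuity gives $H(\rho_j\|\rho_j^*)<\infty$, so $\rho_j$ is absolutely continuous. Hence $\|\rho^{(m)}-\rho\|_*\to0$, and Lemma \ref{lsc} applies.
\end{proof}

We claim that for every $\sigma\in\M_h$,
\begin{equation}\label{stepub}
\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\PP\{d(M_h(G'),\sigma)<\delta,\ \mathcal D\}\le-I_h^C(\sigma).
\end{equation}
For small $\delta$ the event is eventually empty, unless $\sigma$ is admissible with root law $\mu$ and degrees at most $D$. In that case use Lemma \ref{count}(a) and (c), and the fact that there are polynomially many types. The left side is at most $-I_h^C(\sigma^{(m)})$ for all large $m$, and Lemma \ref{discrete} gives \eqref{stepub}.

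We now prove
\begin{equation}\label{localub}
\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\PP\{d(M_h(G),\rho)<\delta\}\le-I_h^\kappa(\rho).
\end{equation}
We may again assume that $\rho$ is admissible with root law $\mu$. Let $0<L<I_h^\kappa(\rho)$. By Lemma \ref{lsc}, there is $\eps>0$ such that $I_h^C(\sigma)>L+\eps$ whenever $\|\sigma-\rho\|_*\le\eps$ and $\|C-\kappa\|_1\le\eps$. Take $\eta,R$ from Lemma \ref{stable}. Then take $C,G'$ from Lemma \ref{couple}, with $\|C-\kappa\|_1\le\eps$. Finally take $D$ so large that Lemma \ref{stable} applies and
\[
\sum_{|S|\le2Rn/D}e^{p'(S,V)}\le e^{\eps n}\qquad\text{for large }n.
\]
Deleting the edges that meet a fixed set $S$ has the same effect on the law of $G'$ as conditioning on their absence. Hence, for every Borel set $O$,
\begin{equation}\label{trunc}
\PP\{M_h(G'_D)\in O,\ G'\text{ has at most }Rn\text{ edges}\}\le e^{\eps n}\,\PP\{M_h(G')\in O,\ \mathcal D\}.
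\end{equation}

All measures $M_h(G'_D)$ lie in one compact set $\mathcal K$. The set $\mathcal K\cap\{\|\cdot-\rho\|_*\le\eps\}$ is compact. By \eqref{stepub}, it has an open neighborhood $O$ for which the right side of \eqref{trunc} is eventually at most $e^{-Ln}$. By compactness and lower semicontinuity of the norm, there is $\delta>0$ such that $O$ contains every $\sigma\in\mathcal K$ that is within $\|\cdot\|_*$-distance $\eps$ of some $\rho'$ with $d(\rho',\rho)<\delta$. Lemmas \ref{stable} and \ref{couple} now give $\PP\{d(M_h(G),\rho)<\delta\}\le3e^{-Ln}$ for large $n$. This proves \eqref{localub}.

\subsection{Approximation by step laws}

The Shannon entropies of the laws $\rho_j$ may be infinite, so we cannot simply truncate in the formula for $\Psi_h$. Instead we approximate one generation at a time, and restore the symmetry of the edge measure at each step.

\begin{lemma}\label{approx}
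Suppose $I_h^\kappa(\rho)<\infty$, and let $C_k$ be step kernels with $\|C_k-\kappa\|_1\to0$. There are admissible step laws $\sigma^k$ with root law $\mu$, each of bounded degree, such that $\|\sigma^k-\rho\|_*\to0$ and $I_h^{C_k}(\sigma^k)\to I_h^\kappa(\rho)$.
\end{lemma}

\begin{proof}
Starting from $\sigma_0^k=\mu$, we construct admissible extensions $\sigma_j^k$ of $\sigma_{j-1}^k$ with
\begin{equation}\label{goal}
\|\sigma_j^k-\rho_j\|_*\to0,\qquad\limsup_kH(\sigma_j^k\|\sigma_j^{k*})\le H(\rho_j\|\rho_j^*).
\end{equation}
Lemma \ref{lsc} then gives the result.

We make two reductions. First, $\sigma_j^k$ need not be constructed as a step law. Indeed, $\sigma_{j-1}^k$ and $\sigma_j^{k*}$ are step laws, and finite entropy makes $\sigma_j^k$ absolutely continuous. Replacing it by $(\sigma_j^k)^{(m)}$ with $m$ large changes it arbitrarily little and keeps its truncation. By data processing, it does not increase the entropy. Second, by a diagonal argument, it suffices to fix $\theta\in(0,1)$ and to obtain the entropy bound with an error that vanishes as $\theta\downarrow0$.

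At each step we sample a tree and declare some children of the root \emph{lost}. Suppose the labels of the children not yet lost have intensity $\alpha\le\varpi[\rho_j]$, and let $\bar\alpha$ be the reversal of $\alpha$. To \emph{symmetrize}, we keep each of these children independently with probability $d(\alpha\wedge\bar\alpha)/d\alpha$, evaluated at its label, and declare the others lost. The kept labels then have the symmetric intensity $\alpha\wedge\bar\alpha$. Since $\varpi[\rho_j]$ is symmetric, the deficit from $\varpi[\rho_j]$ at most doubles. Write $B$ for the set of lost children, $\ell_k=\EE|B|$, and $\bar d=\|\varpi[\rho_1]\|$.

\emph{The case $j=1$.} Sample from $\rho_1$. All children are lost if the degree exceeds $k$. A child with label $(x,y)$ is also lost if $(1-\theta)\kappa(x,y)>C_k(x,y)$. Symmetrize, delete the lost children, and let $\sigma_1^k$ be the resulting law. It is admissible and has degrees at most $k$.

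The set $\{(1-\theta)\kappa>C_k\}$ has measure at most $\|\kappa-C_k\|_1/\theta$ under $\kappa\,\mu\otimes\mu$. By \eqref{split}, $\varpi[\rho_1]\ll\kappa\,\mu\otimes\mu$. Hence $\ell_k\to0$, and $\|\sigma_1^k-\rho_1\|_*\to0$.

Let $\gamma$ be the law obtained from $\rho_1^*$ by deleting each child independently with probability $\theta$. The chain rule for the pair (tree, $B$), followed by data processing, gives
\[
H(\sigma_1^k\|\gamma)\le H(\rho_1\|\rho_1^*)+\ell_k\log\frac1\theta+\bar d\log\frac1{1-\theta}.
\]
Under $\gamma$ the children form a Poisson process of intensity $(1-\theta)\kappa(x,y)\mu(dy)$. On the trees we have produced, the density of $\gamma$ with respect to $\sigma_1^{k*}$ is at most $\exp\int(C_k-(1-\theta)\kappa)(x,y)\,\mu(dy)$. Replacing $\gamma$ by $\sigma_1^{k*}$ therefore adds at most $\theta\|\kappa\|_1+o(1)$ to the entropy.

\emph{The case $j\ge2$.} Write $\sigma=\sigma_{j-1}^k$, and let $\Lambda^k$ and $q^k$ be the objects $\Lambda$ and $q$ that belong to $\sigma$. Put the children in uniformly random order. Let $\pi_z$ be the conditional law of the branches $(b_i)$ under $\rho_j$, given $t^-=z$. Then
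\[
H(\rho_j\|\rho_j^*)=\int H\Bigl(\pi_z\,\Big\|\,\bigotimes_iq_{c_i}\Bigr)\rho_{j-1}(dz).
\]
Sample $z$ from $\sigma$, and accept it with probability $d(\sigma\wedge\rho_{j-1})/d\sigma$. If it is rejected, all children are lost. If it is accepted, sample $(b_i)$ from $\pi_z$. Child $i$ is lost if the density of $(1-\theta)q_{c_i}$ at $b_i$ exceeds that of $q_{c_i}^k$. Then symmetrize.

The set of labels excluded by the density test has $\varpi[\rho_j^*]$-measure at most
\[
\theta^{-1}\int\|q_c-q_c^k\|\,\varpi[\rho_{j-1}](dc)\longrightarrow0 .
\]
Since $\varpi[\rho_j]\ll\varpi[\rho_j^*]$, we again have $\ell_k\to0$.

It remains to give new branches to the lost children. Let $\phi\le\Lambda^k$ be the intensity of their pairs $(a_i,b_i^-)$. Disintegrate it as $\phi_0(dc)\phi_c(da)$, where $c=(a^-,b^-)$. The measure $\phi_0$ is symmetric, because it is $\varpi[\sigma]$ minus the truncation of the intensity of the kept labels. Give each lost child an independent branch with law $\phi_{\bar c_i}$. This branch extends $b_i^-$. The labels of the lost children now have intensity $\phi_0(dc)\phi_c(da)\phi_{\bar c}(db)$, which is symmetric. So the resulting law $\sigma_j^k$ is an admissible extension of $\sigma$. It converges to $\rho_j$ in total variation and in mean degree, hence in $\|\cdot\|_*$.

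Let $\lambda_{z,B}$ be the conditional law of the kept branches. By convexity, conditioning on $B$ can only increase the entropy, so
\begin{equation}\label{twoterms}
H(\sigma_j^k\|\sigma_j^{k*})\le\EE\,H\Bigl(\lambda_{z,B}\,\Big\|\,\bigotimes_{i\notin B}q_{c_i}^k\Bigr)+\int H(\phi_{\bar c}\|q_c^k)\,\phi_0(dc).
\end{equation}
Put $g=d\phi_0/d\varpi[\sigma]$. Since $\phi\le\Lambda^k$, we have $d\phi_{\bar c}/dq_c^k\le1/g(\bar c)$. By symmetry and Jensen's inequality, the last term of \eqref{twoterms} is at most $\ell_k\log(\|\varpi[\sigma]\|/\ell_k)$, which tends to zero.

In the first term, the density test allows us to replace $q^k$ by $q$ at a cost of at most $\bar d\log\frac1{1-\theta}$. Rejected samples contribute nothing. For accepted samples, data processing bounds the term by the entropy of all the originally sampled branches, given $z$ and $B$. Removing the conditioning on $B$ costs the mutual information between these branches and $B$. This is at most the conditional Shannon entropy of $B$. Comparison with a $\theta$-random subset bounds the latter by $\ell_k\log\frac1\theta+\bar d\log\frac1{1-\theta}$. The accepted samples have distribution $\sigma\wedge\rho_{j-1}\le\rho_{j-1}$, so altogether
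\[
\limsup_kH(\sigma_j^k\|\sigma_j^{k*})\le H(\rho_j\|\rho_j^*)+2\bar d\log\frac1{1-\theta}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}

Suppose $I_h^\kappa(\rho)<\infty$. Let $0<\eps<1$ and $L=I_h^\kappa(\rho)+2$, and take $C_k,\sigma^k$ as in Lemma \ref{approx}. For large $k$ we have $d(\sigma^k,\rho)<\eps$ and $I_h^{C_k}(\sigma^k)\le I_h^\kappa(\rho)+\eps$. By Lemmas \ref{stable} and \ref{couple}, we may also assume that the multigraph $G'$ for $C_k$ satisfies $d(M_h(G),M_h(G'))\le\eps$ outside an event of probability $2e^{-Ln}$.

Let $D$ bound the degrees of $\sigma^k$. For large $m$, with $\sigma^k$-probability close to one, all colors in the tree lie in cells of small diameter. On $\mathcal D$ we then have $d(M_h(G'),\sigma^k)<\eps$ as soon as $[M_h(G')]$ is close enough to $[\sigma^k]$. Since $(\sigma^k)^{(m)}=\sigma^k$, Lemma \ref{count}(b) and (c) give
\[
\liminf_n\tfrac1n\log\PP\{d(M_h(G),\rho)<3\eps\}\ge-I_h^\kappa(\rho)-\eps .
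\]

This bound, \eqref{localub} and exponential tightness yield the principle for finite $h$, with a good rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ98}. The laws carried by trees form a closed subspace of $\M_\infty$, which is the projective limit of the spaces $\M_h$. On it, $I_\infty(\rho)=\sup_hI_h(\rho_h)$. The Dawson--G\"artner theorem and Lemma \ref{small}(c) therefore give the case $h=\infty$; see \cite[Theorems 4.6.1 and 4.2.13]{DZ98}. This proves Theorem \ref{fixed}(a).

\section{Proof of Theorem \ref{fixed}(b) by a parity argument}\label{sec:parity}

The idea is that an excess of $p$ between two sets makes it too cheap to put many edges between them. We make the two sets visible at depth two by the parity of the degrees.

Take step kernels $C_k\to\kappa$ and let $p^0=C_k^{[n]}$ off the diagonal, with $k\to\infty$ slowly. Then $p^0$ converges to $\kappa$ in cut norm. By part (a) and contraction, $M_2$ satisfies the same principle under $p$ and under $p^0$. Varadhan's lemma for $\EE(1-s)^{|E|}$, together with Lemma \ref{small}(b) for $p^0$, gives
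\[
\frac1n\sum_{u,v}\log(1-sp_{uv})\to-s\|\kappa\|_1\qquad\text{for }0<s<1 .
\]
Since $2\log(1-y/4)-\log(1-y/2)\ge y^2/32$ on $[0,1]$, we obtain $\sum p_{uv}^2=o(n)$ and $p(V,V)=p^0(V,V)+o(n)$.

Put $a=p-p^0$. It suffices to show that $a(S,T)\le o(n)$ uniformly over disjoint sets $S,T$. Indeed, $a(S,T)=4\EE\,a(S\cap U,T\setminus U)$ for a uniformly random $U\subset V$, so the bound extends to all $S,T$. The identity $a(S,T)=a(V,V)-a(S^{\rm c},V)-a(S,T^{\rm c})$ then gives the matching lower bound.

Suppose instead that, along a subsequence, there are disjoint $S,T$ with $p^0(S,T)/n\to\alpha$ and $p(S,T)/n\to\beta>\alpha$. Let $\eps=(\beta-\alpha)/5$. Choose a bounded continuous kernel $C$ with $\|\kappa-C\|_1<\eps$, and an integer $k>2\sup C/\eps$. In any graph, let $S'$ and $T'$ be the sets of vertices whose degree is at least $k$ and is even or odd, respectively. The quantities
\[
Y=\tfrac1nC^{[n]}(S',T'),\qquad Z=\tfrac1n\,\#\{\text{edges between }S'\text{ and }T'\}
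\]
are continuous functions of $M_2$. For large $D$, let $\Gamma=\{Y\le\alpha+2\eps,\ Z\ge D-k-2\}$.

Call a pair $uv$ \emph{heavy} if $p_{uv}>1/2$, and \emph{light} otherwise. There are $o(n)$ heavy pairs. By the G\"artner--Ellis theorem, $G$ has at least $Dn$ light edges between $S$ and $T$ with probability $\exp(-nD\log\frac D{e\beta}-n\beta+o(n))$. Suppose it does, and delete all other light edges. In each component of the remaining light edges, fix a root and a spanning tree. Working from the leaves to the root, delete tree edges so that all other vertices have even degree in $S$ and odd degree in $T$.

At most $n$ edges are deleted in this way. At most $n$ light edges meet a root, and at most $kn$ meet a vertex of degree below $k$. Thus $Z\ge D-k-2$. A vertex of $S'\setminus S$ or $T'\setminus T$ belongs to a heavy pair or is the root of a component with more than $k$ vertices. There are at most $n/k+o(n)$ such vertices, so $Y\le\alpha+2\eps$. Hence $G$ has a subgraph in $\Gamma$ with the same heavy edges.

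For a fixed graph $g$, the probability that $G$ contains $g$ and has the same heavy edges is at most $\PP\{G=g\}\prod_{\rm light}(1-p_{uv})^{-1}\le e^{p(V,V)}\PP\{G=g\}$. Summing over $g\in\Gamma$ gives
\[
\limsup_n\tfrac1n\log\PP(\Gamma)\ge-\|\kappa\|_1-\beta-D\log\frac D{e\beta}.
\]
Let $D'=D-k-3$. The closed event $\Gamma$ lies in the open event $\{Y<\alpha+3\eps,\ Z>D'\}$. On the latter, $p^0(S',T')\le(\alpha+4\eps)n$ for large $n$. A union bound over $(S',T')$ shows that its probability under $p^0$ is at most $3^n(e(\alpha+4\eps)/D')^{D'n}$. As the two principles have the same rate function,
\[
-\|\kappa\|_1-\beta-D\log\frac D{e\beta}\le\log3-D'\log\frac{D'}{e(\alpha+4\eps)} .
\]
This says that $D\log\frac\beta{\alpha+4\eps}\le O(\log D)$, which is false for large $D$. Theorem \ref{fixed}(b) follows.

\section{Proof of Theorem \ref{main} by mixing}\label{sec:mixing}

Let $X_1,\dots,X_n$ be independent with law $\mu$. For a kernel $R$ put
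\[
N_L(R)=\sup\{\langle\omega\otimes\omega,R\rangle:\ \omega\text{ a probability measure with }H(\omega\|\mu)\le L\}.
\]
The variational formula for relative entropy gives, for $\theta>0$,
\begin{equation}\label{entineq}
\theta N_L(R)\le2L+\log\langle\mu\otimes\mu,e^{\theta R}\rangle .
\end{equation}
So $N_L(R_k)\to0$ if the $R_k$ are uniformly bounded and tend to zero in measure. On each level set, the energy of a bounded kernel is therefore a uniform limit of energies of continuous kernels, and is continuous. Dini's theorem, applied to $\kappa\wedge K$, shows that (a) is equivalent to
\begin{equation}\label{UI}
\lim_{K\to\infty}N_L(\kappa1\{\kappa>K\})=0\qquad\text{for all }L.
\end{equation}

The next lemma shows that $N_L$ alone controls the tail of a $U$-statistic. Its proof uses the conditioning argument known as correlation rounding \cite{RT12,JKR19}.

\begin{lemma}\label{Ustat}
Let $n\ge4$ and $L,\delta>0$. Suppose that $R\le n$ is a kernel with $N_{20L}(R)\le e^{-(10L+4)/\delta}$. Then $Z=n^{-2}\sum_{u\ne v}R(X_u,X_v)$ satisfies $\PP\{Z\ge\delta\}\le e^{-Ln}$.
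\end{lemma}

\begin{proof}
Suppose not, and let $Q$ be the law of $(X_v)$ given $Z\ge\delta$. It is exchangeable, and $H(Q\|\mu^{\otimes n})\le Ln$. Under $Q$, let $\omega_k$ and $\pi_k$ be the conditional laws of $X_{k+1}$ and of $(X_{k+1},X_{k+2})$, given $X_1,\dots,X_k$. Put $e_k=\EE_QH(\omega_k\|\mu)$. The chain rule gives
\[
\sum_{k=0}^{n-1}e_k\le Ln,\qquad e_{k+1}-e_k=\EE_QH(\pi_k\|\omega_k\otimes\omega_k)\ge0 .
\]
Thus $e_{\lfloor n/2\rfloor}\le2L$, and some $k<\lfloor n/2\rfloor$ has $e_{k+1}-e_k\le5L/n$. The event $B=\{H(\omega_k\|\mu)\le20L\}$ has $Q(B^{\rm c})\le1/10$.

The variables $Y_{uv}=\delta R(X_u,X_v)/Z$ are at most $R(X_u,X_v)$ and have sum $\delta n^2$. By exchangeability, $Y_{k+1,k+2}$ has mean at least $\delta$, and its conditional mean given $X_1,\dots,X_k$ is at most $4\delta$. Hence $\EE_Q[\langle\pi_k,R\rangle;B]\ge\delta/2$.

Let $\theta=(10L+4)/\delta$. Since $e^{\theta R/n}\le1+e^\theta R/n$, the variational formula gives
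\[
\theta\langle\pi_k,R\rangle\le nH(\pi_k\|\omega_k\otimes\omega_k)+e^\theta\langle\omega_k\otimes\omega_k,R\rangle .
\]
Integrating over $B$ yields $5L+2\le5L+1$, a contradiction.
\end{proof}

\begin{lemma}\label{mix}
Let the colors and the matrix $p$ be random. Suppose $M_0$ satisfies a large deviation principle with good rate function $\mathcal H$. Suppose also that for every $L$ there are events $A_n$, determined by the colors and $p$, with the following properties.
\begin{itemize}
\item For large $n$, $\PP(A_n^{\rm c})\le2e^{-Ln}$.
\item Along any subsequence of realizations in $A_n$ with $M_0\to\omega$ and $\mathcal H(\omega)<\infty$, the matrix $p$ converges to $\kappa$ in cut norm, with $\omega$ in place of $\mu$.
\end{itemize}
Then $M_h$, $1\le h\le\infty$, satisfies a large deviation principle with rate function $\mathcal H(\rho_0)+I_h(\rho)$.
\end{lemma}

\begin{proof}
Let $F$ be closed, $\mathcal H(\omega)<\infty$ and $a<\inf\{I_h(\rho):\rho\in F,\ \rho_0=\omega\}$. There is a neighborhood $U$ of $\omega$ such that, for large $n$, the conditional probability of $\{M_h\in F\}$ is at most $e^{-an}$ on $A_n\cap\{M_0\in U\}$. Otherwise a diagonal sequence of realizations would contradict Theorem \ref{fixed}(a). Shrink $U$ so that $\mathcal H\ge\mathcal H(\omega)-\eps$ on its closure. Cover the compact set $\{\mathcal H\le L\}$ by finitely many such neighborhoods, and apply the upper bound for $M_0$ to them and to the complement of their union. Letting $\eps\downarrow0$ and $L\to\infty$ gives the upper bound.

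Now let $O$ be open, and let $\rho\in O$ have finite rate. In the same way, the conditional probability of $\{M_h\in O\}$ is at least $e^{-n(I_h(\rho)+\eps)}$ on $A_n\cap\{M_0\in U\}$, for some neighborhood $U$ of $\rho_0$. Taking $L>\mathcal H(\rho_0)$ gives the lower bound.

Finally, apply the first estimate to a small closed ball around $\rho$, with $\omega=\rho_0$. Since $M_0$ is close to $\rho_0$ when $M_h$ is close to $\rho$, we find that $\mathcal H(\rho_0)+I_h(\rho)$ is the limit of the exponential rates of shrinking balls around $\rho$. It is therefore lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By \eqref{entineq}, \eqref{UI} and the bound on $p_n$, we have $N_L(|np_n-\kappa|)\to0$. For the same reasons, $N_L(|\kappa-C|)$ can be made arbitrarily small with a bounded continuous kernel $C$. By Lemma \ref{Ustat}, there are such kernels $C_j$ and integers $n_j$ with $N_j(|\kappa-C_j|)\le1/j$ and
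\[
\PP\{Z_{n,j}\ge1/j\}\le e^{-jn}\quad\text{for }n\ge n_j,\qquad\text{where } Z_{n,j}=\frac1{n^2}\sum_{u\ne v}|np_n-C_j|(X_u,X_v).
\]
Let $A_n$ be the event that $Z_{n,j}<1/j$ for all $j\ge L$ with $n_j\le n$. Since $\|p-C_j^{[n]}\|_\square\le Z_{n,j}+\sup C_j/n$, these events satisfy the hypotheses of Lemma \ref{mix}. With Sanov's theorem, this gives the principle in (b). The bound \eqref{ui} on $\{Z_{n,j}<1/j\}$ shows that the graphs are tame. By Lemma \ref{stable}, $M_h$ is exponentially tight, so the rate function is good.

Statement (b) implies (c) by contraction, as $\nu\mapsto\varpi[\nu]$ is continuous on $\M_1$.

Assume (c), with rate function $\tilde J$. Let $\omega=f\mu$ be a probability measure with $f$ bounded. Let $\gamma^\omega\in\M_1$ have root law $\omega$ and Poisson children of intensity $\kappa(x,y)\omega(dy)$. If the colors have law $\omega$, then $(L^2,M_1)\to(\kappa\,\omega\otimes\omega,\gamma^\omega)$ in probability, by Theorem \ref{fixed}(a) and Remarks \ref{zero} and \ref{quenched}. This change of measure has relative entropy $nH(\omega\|\mu)$. Under the original law, every neighborhood of the limit thus has probability at least $e^{-nH(\omega\|\mu)-o(n)}$. Hence
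\[
\tilde J(\kappa\,\omega\otimes\omega,\gamma^\omega)\le H(\omega\|\mu).
\]

The set $\{\tilde J\le L\}$ is compact and consists of consistent pairs. The mean degree is continuous on it, so by Dini's theorem the degree is uniformly integrable on it. For $H(\omega\|\mu)\le L$ we have $\omega\{f>m\}\le(L+1)/\log m$ and
\[
\langle\omega\otimes\omega,\kappa1\{\kappa>K\}\rangle\le2\int_{\{f(\text{root})>m\}}\deg\,d\gamma^\omega+m^2\|\kappa1\{\kappa>K\}\|_1 .
\]
This is uniformly small if first $m$ and then $K$ is large. Normalizing $f\wedge m$ and using Fatou's lemma extends the bound to unbounded $f$ with $H(\omega\|\mu)<L$. This is \eqref{UI}.
\end{proof}

\section{Proof of Corollaries \ref{CL} and \ref{giant}}\label{sec:cor}

\subsection{Proof of Corollary \ref{CL}}

The test kernels $(x\wedge K)(y\wedge K)$ show that $p$ converges in cut norm to $\kappa(x,y)=xy$. By contraction, the rate at $\nu$ is the infimum of $I_1^\kappa(\rho)$ over all $\rho$ under which the pair (weight, degree) has law $\nu$. For $m=0$ this is $\bar w^2/2$, as claimed.

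Let $0<m<\infty$, and let $g(x)$ be the conditional mean degree. Both marginals of $\varpi=\varpi[\rho]$ equal $g\mu$. Hence
\begin{align*}
H(\rho\|\hat\rho)&\ge H\bigl(\nu\,\|\,\mu(dx)\,\mathrm{Poi}(g(x))\bigr),\\
\tfrac12H(\varpi\|\kappa\,\mu\otimes\mu)&\ge\int g(x)\log\frac{g(x)}{x\sqrt m}\,\mu(dx)-\frac m2+\frac{\bar w^2}2 .
\end{align*}
Both are equalities if the children have independent colors with law $g\mu/m$, and this choice is admissible. Replacing $\mathrm{Poi}(g(x))$ by $\mathrm{Poi}(x\sqrt m)$ in the first line adds the integral from the second line, plus $\bar w\sqrt m-m$. This gives the stated formula.

\subsection{Proof of Corollary \ref{giant}}

Let $\zeta$ be the proportion of vertices in the largest component. Fix $s\in[0,1]$ and $\delta>0$, and put $k=\lceil2/\delta\rceil+2$. Give the vertices independent uniform \emph{marks} in $\{0,\dots,k\}$, and treat the pair (color, mark) as a new color. By Sanov's theorem for independent, nonidentical variables \cite{DG87}, the empirical law of these pairs satisfies a large deviation principle. Its good rate function is $H(\omega\|\mu\otimes\text{uniform})$ if $\omega$ has first marginal $\mu$, and is infinite otherwise. Marking preserves \eqref{cut}. By Lemma \ref{mix}, the marked version of $M_\infty$ satisfies a principle whose rate function $\mathcal J$ depends only on $\mu$, $\kappa$ and $k$.

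Given an integer $K$, call a vertex \emph{proper} if its neighbors share its mark, and its mark is $0$ exactly when its component has at most $K$ vertices. Let $F_K$ be the closed set of laws under which
\begin{itemize}
\item the root is almost surely proper,
\item mark $1$ has probability in $[s-\delta,s+\delta]$, and
\item each of the marks $2,\dots,k$ has probability at most $s+\delta$.
\end{itemize}
Put $a=a(s,\delta)=\log(k+1)-\sup_K\inf_{F_K}\mathcal J$. We shall prove
\begin{equation}\label{sandwich}
\limsup_n\tfrac1n\log\PP\{|\zeta-s|\le\delta/2\}\le a\le\liminf_n\tfrac1n\log\PP\{|\zeta-s|\le7\delta\}.
\end{equation}
As $[0,1]$ is compact, this gives the corollary with rate function $-\lim_{\delta\downarrow0}a(s,\delta)$.

Suppose $|\zeta-s|\le\delta/2$. Give mark $0$ to the components with at most $K$ vertices, and mark $1$ to the largest remaining one, if any. Merge the others into groups of at most $(s+\delta)n$ vertices until no two groups can be merged. This leaves at most $k-1$ groups. So for large $n$, one of the $(k+1)^n$ markings leads to $F_K$. This proves the first inequality.

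For the second we use sprinkling, as in \cite{BJR10}. Let $G^+$ be independent of $G$, with edge probabilities $\theta p$, where $0<\theta<1$.

\begin{lemma}\label{sprinkle}
There is $c=c(\theta,\delta)>0$ such that, for large $n$, any given disjoint sets $S,T$ of at least $\delta n$ vertices are joined by a path in $G^+$ with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{proof}
Otherwise the probability of failure is $e^{-o(n)}$ along a subsequence. Add membership in $S$ or $T$ to the colors, and pass to a further subsequence on which $M_0$ converges. In the Galton--Watson tree of Remark \ref{zero}, let $A\subset\X$ be the set of colors from which a vertex of $T$ is reached with positive probability. Then $\mu(A)>0$ and $\kappa=0$ almost everywhere on $A^{\rm c}\times A$, so $\mu(A)=1$. Hence the open event that the root is in $S$ and its component meets $T$ has positive probability. The laws that give this event probability zero form a closed set, which misses the only zero of the good rate function. This contradicts Theorem \ref{fixed}(a).
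\end{proof}

By Lemma \ref{small}(b), only $o(n)$ vertices belong to a pair with $p_{uv}>1/2$. By \eqref{ui}, they have no edge to the other vertices with probability $e^{-o(n)}$. Setting their rows and columns to zero preserves \eqref{cut}. So we may assume $p\le1/2$, provided we prove the second inequality in \eqref{sandwich} with $6\delta$. We may also assume $a>-\infty$.

Given $\eps>0$, choose $R$ such that $G\cup G^+$ has more than $Rn$ edges with probability at most $e^{n(a-3\eps)}$, for every $\theta$. We then choose $\theta$ small, $K$ large and $\eta$ small, in this order. Let $\Gamma$ be the set of graphs that have a marking with fewer than $\eta n$ improper vertices, and with the bounds on the marks in $F_K$ relaxed from $\delta$ to $2\delta$.

Given a graph and the set $W$ of improper vertices, the marking is constant on each component that remains after deleting the edges inside $W$. Such a component meets $W$, or has more than $K$ vertices, or has mark $0$. So a graph has at most
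\[
\sum_{i\le\eta n}\binom ni\,(k+1)^{\eta n+n/K}\le e^{\eps n}
\]
of these markings. The relaxed conditions define a neighborhood of $F_K$. The lower bound for the marked measure therefore gives $\PP\{G\in\Gamma\}\ge e^{n(a-2\eps)}$ for large $n$.

For each $G\in\Gamma$ fix such a marking, and let $G_1$ be the subgraph induced by mark $1$. Each component of $G_1$ with at most $K$ vertices meets $W$. If $K\eta\le\delta$, the larger components cover at least $(s-3\delta)n$ vertices. There are at most $2^{n/K}$ ways to divide them into two families. Take $K$ with $2^{1/K}<e^c$. By Lemma \ref{sprinkle}, with probability tending to one, $G^+$ joins the two families whenever both cover at least $\delta n$ vertices. Then one component of $G_1\cup G^+$ contains all but $3\delta n$ of the covered vertices. Also, with probability tending to one, the edges of $G^+$ meet at most $\theta(\|\kappa\|_1+1)n\le\delta n$ vertices.

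Let $S$ consist of these vertices and of $W$. Delete from $G\cup G^+$ every edge that meets $S$ and is not in $G_1\cup G^+$. Any remaining edge outside $G_1\cup G^+$ joins two proper vertices outside $S$ that have the same mark, different from $1$. So no component has more than $(s+3\delta)n$ vertices, and the resulting graph satisfies $|\zeta-s|\le6\delta$. Altogether, with probability at least $\frac12e^{n(a-2\eps)}$, we obtain such a graph with at most $Rn$ edges.

Fix a set $S$ and a graph $g$ with at most $Rn$ edges. The probability that $G\cup G^+$ contains $g$, and agrees with it on the pairs not meeting $S$, is at most
\[
(1+\theta)^{Rn}\,e^{2p(S,V)}\,\PP\{G=g\}.
\]
By \eqref{ui}, the sum of the prefactors over $|S|\le(\theta(\|\kappa\|_1+1)+\eta)n$ is at most $e^{\eps n}$ when $\theta$ and $\eta$ are small. Hence $\PP\{|\zeta-s|\le6\delta\}\ge\frac12e^{n(a-3\eps)}$ for large $n$. This proves \eqref{sandwich}.

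\begin{remark}\label{metric}
In \cite{BJR10} no colors are given. It is assumed that the step function $W_n$ of $np$ on $[0,1]^2$ satisfies $\|W_n-\kappa^{\tau_n}\|_\square\to0$ for some measure-preserving rearrangements $\tau_n$. To obtain \eqref{cut}, put $x_v=\tau_n(U_v)$, where the $U_v$ are independent and uniform on $((v-1)/n,v/n]$. Then $M_0$ converges in probability to Lebesgue measure.

For a step kernel $C$, let $\alpha_v$ be the law of the cell $i_v$ of $x_v$, and let $\bar C$ be the step function with values $\alpha_u^TC\alpha_v$. Averaging contracts the cut norm. So $\bar C$ is within $\Delta=\|\kappa-C\|_1+o(1)$ of $W_n$, and within $2\Delta$ of $C^{\tau_n}$. The last distance is the cut norm of the continuous function $\alpha^TC\beta-C_{ij}$ of $((\alpha,i),(\beta,j))$, taken under the expected empirical law of the pairs $(\alpha_v,i_v)$. These pairs lie in a compact space, on which this norm depends continuously on the law. By the law of large numbers, it changes by $o(1)$ in probability when we use the actual empirical law. Thus $\|p-C^{[n]}\|_\square\le3\Delta+o(1)$ in probability. A diagonal choice of realizations satisfies \eqref{cut}, so Corollary \ref{giant} covers the setting of \cite{BJR10}.
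\end{remark}

\begin{thebibliography}{99}

\bibitem{AL07} D. Aldous and R. Lyons (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12}, 1454--1508.

\bibitem{AKLP} L. Andreis, W. K\"onig, H. Langhammer and R. I. A. Patterson (2023). A large-deviations principle for all the components in a sparse inhomogeneous random graph. \emph{Probab. Theory Related Fields} \textbf{186}. arXiv:2111.13200.

\bibitem{BOPR} R. Baldasso, R. I. Oliveira, A. Pereira and G. Reis. Large deviations for marked sparse random graphs with applications to interacting diffusions. arXiv:2204.08789.

\bibitem{BJR07} B. Bollob\'as, S. Janson and O. Riordan (2007). The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} \textbf{31}, 3--122.

\bibitem{BJR10} B. Bollob\'as, S. Janson and O. Riordan (2010). The cut metric, random graphs, and branching processes. \emph{J. Stat. Phys.} \textbf{140}, 289--335. arXiv:0901.2091.

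\bibitem{BC15} C. Bordenave and P. Caputo (2015). Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} \textbf{163}, 149--222.

\bibitem{DG87} D. A. Dawson and J. G\"artner (1987). Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} \textbf{20}, 247--308.

\bibitem{DA19} P. Delgosha and V. Anantharam. A notion of entropy for stochastic processes on marked rooted graphs. arXiv:1908.00964.

\bibitem{DZ98} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

\bibitem{DM10} K. Doku-Amponsah and P. M\"orters (2010). Large deviation principles for empirical measures of colored random graphs. \emph{Ann. Appl. Probab.} \textbf{20}, 1989--2021.

\bibitem{ES02} P. Eichelsbacher and U. Schmock (2002). Large deviations of $U$-empirical measures in strong topologies and applications. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38}, 779--797.

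\bibitem{FK06} J. Feng and T. G. Kurtz (2006). \emph{Large Deviations for Stochastic Processes}. Amer. Math. Soc.

\bibitem{JKR19} V. Jain, F. Koehler and A. Risteski (2019). Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. In \emph{Proc. 51st ACM Symposium on Theory of Computing}.

\bibitem{Lov12} L. Lov\'asz (2012). \emph{Large Networks and Graph Limits}. Amer. Math. Soc.

\bibitem{OC98} N. O'Connell (1998). Some large deviation results for sparse random graphs. \emph{Probab. Theory Related Fields} \textbf{110}, 277--285.

\bibitem{RT12} P. Raghavendra and N. Tan (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem{RY} K. Ramanan and S. Yasodharan. On the large deviation rate function for marked sparse random graphs. arXiv:2312.16103.

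\bibitem{Sch98} A. Schied (1998). Cram\'er's condition and Sanov's theorem. \emph{Statist. Probab. Lett.} \textbf{39}, 55--60.

\end{thebibliography}

\end{document}
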